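\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[The optimal exponent for slow growth]{The optimal exponent for the local
Lipschitz continuity of minimizers under slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local minimizers of a convex energy integral with slow growth
are locally Lipschitz continuous if the largest eigenvalue of $D^2f$ is bounded
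by a function $g_2$ with $|\xi|^2g_2(|\xi|)\le C[1+f(\xi)]^{\frac{n+1}{n-1}}$ and
the ellipticity ratio is subquadratic. The exponent $\frac{n+1}{n-1}$ is optimal.
In particular, under $p,q$-growth with $1\le p\le q\le 2$, regularity holds if
$\frac qp\le 1+\frac{2}{n-1}$, and otherwise a minimizer can be unbounded on every
open set.
\end{abstract}

\maketitle

\section{Prologue}

Let $\Omega\subset\R^n$ be open, $n\ge2$. We study scalar local minimizers of
\begin{equation}\label{F}
F(u)=\int_\Omega f(Du)\,dx ,
\end{equation}
where $f$ is convex and, for large $|\xi|$, the eigenvalues of $D^2f(\xi)$ lie
between $g_1(|\xi|)$ and $g_2(|\xi|)$. The growth is called \textit{slow} when
$g_2$ is decreasing. The model is the subquadratic $p,q$-growth, where
$g_1(t)\simeq t^{p-2}$ and $g_2(t)\simeq t^{q-2}$ with $1\le p\le q\le2$.

Eleuteri--Marcellini--Mascolo--Perrotta \cite[Theorem 2.1]{EMMP} proved local
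Lipschitz continuity for general $g_1,g_2$ of this type. Their hypothesis couples
two quantities: the size of the ratio $g_2/g_1$, and the exponent $\alpha$ in
\begin{equation}\label{alpha}
|\xi|^2g_2(|\xi|)\le C\,[1+f(\xi)]^\alpha .
\end{equation}
In the model case it becomes Marcellini's condition $\frac qp<1+\frac2n$
\cite{M}, as does the hypothesis of the recent extension by
Eleuteri--Perrotta--Treu \cite{EPT}.

For powers, two better results are available. Bella--Sch\"affner \cite{BS20},
\cite{BS24} reached $\frac qp<1+\frac2{n-1}$ for $p>1$. On the other hand,
\textit{bounded} minimizers are Lipschitz continuous when $g_2/g_1$ grows like a
power less than $2$: see Ladyzhenskaya--Ural'tseva \cite{LU}, Choe \cite{Ch} and
Bildhauer \cite{B}. Boundedness, in turn, follows from
$|\xi|^p\lesssim 1+f(\xi)\lesssim1+|\xi|^q$ when $\frac qp\le1+\frac q{n-1}$, by
a theorem of Hirsch--Sch\"affner \cite{HS}, extended to Orlicz growth by
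Cianchi--Sch\"affner \cite{CS}. The examples of Giaquinta \cite{Gia} and
Marcellini \cite{M} show that this last bound is optimal if only the growth of
$f$ is prescribed. For $q<2$, however, it is \textit{more} restrictive than the
bound of Bella--Sch\"affner, so those examples do not locate the threshold for
slow growth. Whether the combination of these bounds is optimal was left open in
\cite{BS24}.

Here we find the threshold, for general $g_1$ and $g_2$. The two quantities above
turn out to act separately. Condition \eqref{alpha} with
\[
\alpha\le\frac{n+1}{n-1}
\]
makes the minimizers bounded, whatever $g_1$ is. Any unbounded factor on the
right-hand side of \eqref{alpha} with $\alpha=\frac{n+1}{n-1}$ is too much, in
the sense of Theorem \ref{optimal}. The ratio $g_2/g_1$ is then subject only to a
subquadratic bound, which does not depend on $n$ or $\alpha$. If $q$ is close
enough to the coercivity exponent of $f$, every polynomial bound on this ratio
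will do.

\section{Introduction and statement of the main results}\label{intro}

Throughout, $f:\R^n\to[0,+\infty)$ is convex, and of class $\mathcal C^2$ for
$|\xi|\ge t_0$, where $t_0\ge1$. Monotonicity is meant in the wide sense. We
consider positive functions $g_1,g_2,\omega$ on $[t_0,+\infty)$ and positive
constants $C_2,\alpha$ such that, for $|\xi|\ge t_0$ and $t\ge t_0$,
\begin{equation}\label{H}
\left\{
\begin{aligned}
&g_1(|\xi|)\,I\le D^2f(\xi)\le g_2(|\xi|)\,I,\\
&g_2(t)\text{ is decreasing and }t\,g_2(t)\text{ is increasing},\\
&g_2(t)\le t^2\omega(t)^2g_1(t),\quad\text{with $\omega$ decreasing and }
 \int_{t_0}^\infty\frac{\omega(t)}t\,dt<\infty,\\
&|\xi|^2g_2(|\xi|)\le C_2\,[1+f(\xi)]^\alpha .
\end{aligned}
\right.
\end{equation}
By \eqref{H}$_2$, $g_2$ is locally Lipschitz and $g_2(t)\le2g_2(2t)$. By
\eqref{H}$_2$ and \eqref{H}$_4$, $f$ tends to infinity, so that
$|\xi|\le C[1+f(\xi)]$ by convexity. We do not require $f$ to be superlinear, even
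or doubling. A \textit{local minimizer} is a function
$u\in W^{1,1}_{\rm loc}(\Omega)$ with $f(Du)\in L^1_{\rm loc}(\Omega)$ which
minimizes the energy in $u+W^{1,1}_0(\Omega')$ for all open
$\Omega'\Subset\Omega$. We set
\[
d=n-1,\qquad \alpha_n=\frac{n+1}{n-1}=1+\frac2d .
\]

\begin{theorem}[general growth]\label{main}
If \eqref{H} holds with $\alpha\le\alpha_n$, then every local minimizer $u$ of
\eqref{F} is locally Lipschitz continuous in $\Omega$. If in addition
$\alpha<\alpha_n$ and $\omega(t)=C_1t^{-\delta}$ with $\delta>0$, then for
concentric balls $B_\rho\Subset B_R\Subset\Omega$
\begin{equation}\label{estimate}
\|Du\|_{L^\infty(B_\rho)}\le C\left\{\frac1{(R-\rho)^n}\int_{B_R}\{1+f(Du)\}\,dx
\right\}^\theta ,
\end{equation}
where $\theta=\theta(n,\alpha,\delta)$, and $C$ depends only on $n$, $f$ and the
data in \eqref{H}.
\end{theorem}

Every integrand covered by \cite[Theorem 2.1]{EMMP} satisfies the assumptions of
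the second part with $\alpha=1+\frac2n$; see Remark \ref{compare}. We do not try
to optimize $\theta$. The main new step in the proof does not involve $g_1$.

\begin{theorem}[local boundedness]\label{bounded}
Assume only the upper bound in \eqref{H}$_1$, \eqref{H}$_2$, and \eqref{H}$_4$
with $\alpha\le\alpha_n$. Then every local minimizer $u$ of \eqref{F} is locally
bounded. If $\alpha<\alpha_n$, then for $B_R\Subset\Omega$
\begin{equation}\label{osc}
\osc_{B_{R/2}}u\le CR\left\{\frac1{R^n}\int_{B_R}\{1+f(Du)\}\,dx\right\}^{\theta_0},
\qquad\theta_0=\frac4{d(\alpha_n-\alpha)} .
\end{equation}
\end{theorem}

The condition is also necessary, for every choice of $g_2$ and of a superlinear
lower bound $A(|\xi|)$ for $f$.

\begin{theorem}[optimality]\label{optimal}
Let $g_2$ satisfy \eqref{H}$_2$. Let $A:[0,+\infty)\to[0,+\infty)$ be convex, with
$A(0)=0$, $A(t)/t\to\infty$ and
\begin{equation}\label{limsup}
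\limsup_{t\to\infty}\frac{t^2g_2(t)}{A(t)^{\alpha_n}}=\infty .
\end{equation}
Then there is a convex $h\in\mathcal C^\infty(\R^n)$, with $h\ge0$ and
$D^2h(\xi)\le g_2(|\xi|)I$ for $|\xi|\ge t_0$, such that the integral \eqref{F}
with $f(\xi)=A(|\xi|)+h(\xi)$ has a local minimizer in $(0,1)^n$ which is
essentially unbounded on every nonempty open subset.
\end{theorem}

For powers, these results settle the whole subquadratic range. The bound of
Bella--Sch\"affner is the optimal one there, and the limit case is regular.

\begin{corollary}[$p,q$-growth]\label{pq}
Let $1\le p\le q\le2$ and consider the integrands which satisfy, for some $L\ge1$,
\begin{equation}\label{pqell}
L^{-1}|\xi|^{p-2}I\le D^2f(\xi)\le L|\xi|^{q-2}I,\qquad|\xi|\ge t_0 .
\end{equation}
If $\frac qp\le1+\frac2{n-1}$, all their local minimizers are locally Lipschitz
continuous. If $\frac qp>1+\frac2{n-1}$, one of these integrands, of class
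$\mathcal C^\infty(\R^n)$ and with $D^2f>0$ everywhere, has a local minimizer which
is essentially unbounded on every nonempty open subset of its domain.
\end{corollary}

The power $t^2$ in \eqref{H}$_3$ cannot be raised either. Indeed
$f(\xi)=(1+|\xi|^k)^{1/k}$ satisfies the other conditions with $\alpha=1$ and
$g_2/g_1\simeq t^k$, and De Filippis \cite[Theorem 1.1]{DF} found, for every $k>2$
and $n\ge2$, a bounded minimizer in $W^{1,1}$ which is not locally Lipschitz
continuous. That integrand has linear growth. With more coercivity one can go
past the quadratic ratio.

\begin{theorem}[arbitrary polynomial degeneracy]\label{degenerate}
Let $1<p\le q\le2$, $L\ge1$ and $\gamma\ge0$. Assume that
$|\xi|^p\le L[1+f(\xi)]$ and
\[
L^{-1}|\xi|^{q-2-\gamma}I\le D^2f(\xi)\le L|\xi|^{q-2}I,\qquad|\xi|\ge t_0 .
\]
Then every local minimizer of \eqref{F} is locally Lipschitz continuous, however
large $\gamma$ is, provided that
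\begin{equation}\label{range}
q-p<\frac{2(q-1)}{n-1}\qquad\text{and}\qquad 2q<3p .
\end{equation}
\end{theorem}

For $n\ge4$ the second inequality in \eqref{range} follows from the first. Unlike
the previous bounds, \eqref{range} is not claimed to be optimal. We do not know
how far \eqref{H}$_3$ can be weakened for superlinear integrands outside this
range.

The proof of Theorem \ref{bounded} rests on a geometric remark. Suppose that a
sublevel set of $f$ contains two distant points $\xi$ and $-\xi$. Since $D^2f$ is
small near them, $f$ stays comparably small on large balls around them, and
hence, by convexity, on a large ball around the origin. This limits the
eccentricity of the symmetric part of the sublevel sets. We feed the information
into an anisotropic Sobolev inequality, in the spirit of Cianchi \cite{C}, and
localize it on well chosen spheres, an idea taken from \cite{BS20} and \cite{HS}.
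The passage from bounded to Lipschitz minimizers under \eqref{H}$_3$ adapts the
known interpolation argument of \cite{Ch}, \cite{B}, \cite{CKP}.

Sections \ref{examples} and \ref{unbounded} contain the examples and the proof of
Theorem \ref{optimal}. Section \ref{sublevel} deals with the sublevel sets, and
Section \ref{apriori} with gradient estimates for smooth solutions. The proofs
are completed in Section \ref{proofs}.

\section{Examples}\label{examples}

\begin{example}
Let $g_1(t)\simeq t^{r-2}$, $g_2(t)\simeq t^{q-2}$ and $|\xi|^p\le C[1+f(\xi)]$,
where $1\le p\le q\le2$ and $r\le p$ may be negative. The condition of
\cite{EMMP} is $q-r<\frac{2p}n$. Theorem \ref{main} asks for
\[
q-r<2\qquad\text{and}\qquad q-p\le\frac{2p}{n-1}.
\]
Take for instance $n=5$, $p=\frac65$ and $r=1$. Then \cite{EMMP} allows
$q<\frac{37}{25}$, the boundedness theorem of \cite{HS} allows $q\le\frac{12}7$,
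and \cite{BS24} does not apply. The exact range is $q\le\frac95$.
\end{example}

\begin{example}
Let $n\ge4$, $1<p<2/\alpha_n$, $A(t)=(1+t^2)^{p/2}-1$ and
$g_2(t)=t^{p\alpha_n-2}\log\log t$ for large $t$. Theorem \ref{optimal} gives an
integrand which satisfies \eqref{pqell} with $q=p\alpha_n$, except for a factor
$\log\log|\xi|$ on the right, and which has a nowhere locally bounded minimizer.
\end{example}

\begin{example}\label{aniso}
Let $f(\xi)=\big(\sum_i(1+\xi_i^2)^{p_i}\big)^{1/2}$ with $1<p\le p_i\le q<2$. This
integrand is treated in \cite[Section 4]{EMMP} under the condition
$\frac qp<1+\frac2n-2(\frac1p-\frac1q)$. The Hessian computed there satisfies
$(p-1)f^{-1}I\le D^2f\le2q^2f^{1-2/q}I$. Hence \eqref{H} holds with
\[
g_1(t)\simeq t^{-q},\qquad g_2(t)\simeq t^{p-2p/q},\qquad
\alpha=1+\tfrac2p-\tfrac2q ,
\]
and Theorem \ref{main} applies when $\frac1p-\frac1q\le\frac1{n-1}$. This is the
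range of \cite{HS}, and it is exact by Remark \ref{anisosharp}.
\end{example}

\begin{remark}\label{compare}
In \cite[Theorem 2.1]{EMMP}, besides \eqref{H}$_{1,2,4}$ with some $\alpha>1$, it
is assumed that $t^\mu g_2(t)$ is decreasing for some $\mu\in[0,1]$, and that
\[
g_2^{(n-2)/n}\le Ct^{2\beta}g_1,\qquad \tfrac1n<\beta<\tfrac2n,\qquad
\alpha(n\beta-\mu)<2-\mu
\]
(for $n=2$, with a positive power less than $1-\beta$ in place of $\frac{n-2}n$).
Thus $g_2/g_1\le Ct^{2\beta}$, which is \eqref{H}$_3$ with
$\omega\simeq t^{\beta-1}$. Moreover \eqref{H}$_4$ holds with the exponent
$1+\frac2n<\alpha_n$. For $n=2$ this is clear, since $g_2$ is bounded. For $n\ge3$
put $G(t)=t^2g_2(t)\le Ct^{2-\mu}$. Then
\[
(g_2/g_1)^{n/2}\le CG\,t^{n\beta-2}\le CG^{\frac{n\beta-\mu}{2-\mu}}\le CG^{1/\alpha}.
\]
For large $|\xi|$, Taylor's formula at $\xi/2$ gives
$f(\xi)\ge\frac18|\xi|^2\inf_{[|\xi|/2,|\xi|]}g_1$. Therefore
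$G\le Cf\,G^{2/(n\alpha)}\le C(1+f)^{1+2/n}$.
\end{remark}

\section{New examples of unbounded minimizers}\label{unbounded}

We write $x=(x',x_n)$ and $\xi=(\xi',\xi_n)$. As in \cite{Gia} and \cite{M}, the
large values of $u$ are carried by thin cylinders parallel to the $x_n$-axis.
Here no explicit solution is needed, because a comparison of energies suffices.

\begin{lemma}\label{cylinders}
Let $f\ge f(0)=0$ be convex and superlinear. Let $\lambda_j,N_j,\rho_j$, $j\ge1$,
be positive numbers such that
\begin{itemize}
\item[(a)] $f(\xi',0)\le\lambda_j$ for $|\xi'|\le N_j$;
\item[(b)] $f(\xi)\ge\lambda_j\big(\frac{j|\xi_n|}{N_j\rho_j}-1\big)$ for all $\xi$;
\item[(c)] $\rho_j\to0$, $N_j\rho_j\to\infty$ and $\sum_j\lambda_j\rho_j^d<\infty$.
\end{itemize}
Then \eqref{F} has a local minimizer in $\Omega=(0,1)^n$ which is essentially
unbounded on every nonempty open subset.
\end{lemma}

\begin{proof}
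Let $\{y_j\}$ be dense in $(0,1)^d$, and put
\[
\varphi_j(x)=N_j(\rho_j-|x'-y_j|)_+,\qquad\varphi=\sup_j\varphi_j .
\]
By (a), $F(\varphi_j)\le c\lambda_j\rho_j^d$, and also $N_j\le C\lambda_j$. By (c)
the functions $\max_{j\le k}\varphi_j$ are then bounded in $L^1$ and have bounded
energy. Superlinearity and lower semicontinuity give $\varphi\in W^{1,1}(\Omega)$
and $F(\varphi)<\infty$. They also give a minimizer $u$ of $F$ in
$\varphi+W^{1,1}_0(\Omega)$. Replacing $u$ by $u_+$, we may assume $u\ge0$.

The function $w_j=(\varphi_j-u)_+$ vanishes for $|x'-y_j|\ge\rho_j$. It belongs to
$W^{1,1}_0(\Omega)$, because $0\le w_j\le(\varphi-u)_+$. From $F(u)\le F(u+w_j)$ we
get
\[
\int_{\{w_j>0\}}f(Du)\,dx\le F(\varphi_j)\le c\lambda_j\rho_j^d .
\]
Since $\varphi_j$ does not depend on $x_n$, the Poincar\'e inequality in that
variable and (b) give
\[
\int_\Omega w_j\,dx\le\int_{\{w_j>0\}}|u_{x_n}|\,dx
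\le\frac{N_j\rho_j}j\int_{\{w_j>0\}}\Big(1+\frac{f(Du)}{\lambda_j}\Big)dx
\le\frac cj\,N_j\rho_j^n .
\]
Suppose that $u\le K$ on an open box $U\times J\subset\Omega$. For infinitely many
$j$, the ball $\{|x'-y_j|<\rho_j\}$ lies in $U$ and $N_j\rho_j\ge4K$. Then
$w_j\ge N_j\rho_j/4$ on $\{|x'-y_j|<\rho_j/2\}\times J$, so that
$\int w_j\ge|J|N_j\rho_j^n/c$. This is impossible for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
For an increasing sequence $N_j\to\infty$ with $N_0=t_0$, put for $j\ge1$
\[
A_j=A(N_j),\qquad L_j^2=2^{-j}\frac{N_j^2g_2(N_j)}{A_j},\qquad
\lambda_j=(j+2)A_j,\qquad\rho_j=\frac{j(j+2)}{L_j}.
\]
Then $\lambda_j\rho_j^d=C(j,n)\big[A_j^{\alpha_n}/(N_j^2g_2(N_j))\big]^{d/2}$. Along
a sequence which realizes \eqref{limsup} we have $t^2g_2(t)/A(t)\to\infty$ and,
since $g_2$ is bounded, $A(t)/t^2\to0$. So we can choose the $N_j$ one after the
other in such a way that
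\begin{equation}\label{sparse}
A_j\ge1,\qquad L_j\ge1,\qquad A_jN_{j-1}^2\le2^{-j}N_j^2,\qquad
\lambda_j\rho_j^d\le2^{-j}.
\end{equation}
Note that $L_j/N_j\to0$, so condition (c) of Lemma \ref{cylinders} holds. Define
\[
h=\sum_{j\ge1}h_j,\qquad
h_j(\xi)=A_j\bigg(\sqrt{1+\frac{|\xi'|^2+L_j^2\xi_n^2}{N_j^2}}-1\bigg).
\]
Each $h_j$ is convex, and vanishes at the origin together with its gradient. For
$k\ge2$ we have $|D^kh_j|\le C_kA_j(L_j/N_j)^k\le C_k'2^{-j}$, so $h$ is smooth.
By \eqref{H}$_2$,
\[
D^2h_j(\xi)\le\frac{A_jL_j^2}{N_j\max\{N_j,|\xi|\}}\,I
=2^{-j}\frac{N_jg_2(N_j)}{\max\{N_j,|\xi|\}}\,I\le2^{-j}g_2(|\xi|)\,I,
\qquad|\xi|\ge t_0 .
\]
Let $|\xi'|\le N_j$. If $i\le j$, then $h_i(\xi',0)\le A_iN_j/N_i\le A_j$ by the
convexity of $A$. If $i>j$, then $h_i(\xi',0)\le A_iN_j^2/N_i^2\le2^{-i}$ by
\eqref{sparse}. This proves (a) for $f=A(|\cdot|)+h$. Finally
$f\ge h_j\ge A_jL_j|\xi_n|/N_j-\lambda_j$, which is (b).
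\end{proof}

\begin{remark}\label{anisosharp}
In Example \ref{aniso} let $p_1=\dots=p_{n-1}=p$, $p_n=q$ and
$\frac1p-\frac1q>\frac1{n-1}$. Then Lemma \ref{cylinders} applies to $f-f(0)$ with
$N_j=2^j$, $\lambda_j=CN_j^p$ and $\rho_j=CjN_j^{p/q-1}$, for $C$ large.
\end{remark}

\section{Sublevel set lemmas}\label{sublevel}

In this section $c$ denotes constants which depend only on $n$. We assume that $f$
is convex, that $f\ge f(0)=0$, and that for some $T>0$
\begin{equation}\label{N}
D^2f(\xi)\le g(|\xi|)\,I,\qquad|\xi|^2g(|\xi|)\le f(\xi)^{1+2/d}
\qquad\text{for }|\xi|\ge T,
\end{equation}
where $g>0$ is decreasing and $t\,g(t)$ is increasing. For $j\ge0$ we put
\begin{gather*}
\lambda_j=16^j\max_{|\xi|\le2T}f(\xi),\qquad K_j=\{f\le\lambda_j\},\\
r_j=\max\{r:\ \overline B_r(0)\subset K_j\},\qquad
N_j=\max\{|\xi|:\ \xi,-\xi\in K_j\},\\
a_j=\frac1{16}\sqrt{\frac{\lambda_j}{g(N_j)}},\qquad
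\tau_j=(r_ja_j^d)^{1/n},\qquad
\mu_j=\Big(\frac{\lambda_jN_j}{\tau_j}\Big)^{d/n}.
\end{gather*}
The sets $K_j$ are compact and convex, and $K_j\subset K_{j+1}\subset16K_j$. Also
$2T=r_0\le r_j\le N_j$. We shall cut $u$ at the heights $\tau_j$, and weigh its
level sets by $\lambda_j$ in a ball and by $\mu_j$ on the boundary of that ball.

\begin{lemma}\label{geometry}
For every $j\ge0$ and $\xi\in\R^n$,
\begin{gather}
a_j\le\tau_j\le r_j,\qquad N_j\le16\lambda_j^{1/d}a_j,\label{g1}\\
\lambda_0\ge16^{-d},\qquad\tau_{j+1}\ge2\tau_j,\qquad\mu_j\le16\lambda_j,\qquad
\mu_{j+1}\le256\mu_j,\label{g2}\\
|\xi|\le c\,\tau_j\,\mu_j^{1/d-1}\,[\mu_j+f(\xi)].\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
We omit the index $j$ when possible. Take $\xi$ with $|\xi|=N$ and $\pm\xi\in K$.
One of the values $f(\pm\xi)$ equals $\lambda$. By convexity, and by integrating
$D^2f$ along a half circle from $-\xi$ to $\xi$,
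\[
\lambda\le f(\xi)+f(-\xi)\le\big(Df(\xi)-Df(-\xi)\big)\cdot\xi\le\pi N^2g(N).
\]
Hence $4a\le N/2$. Let $|\zeta|\le4a$. On the balls of radius $N/2$ around $\pm\xi$
we have $D^2f\le g(N/2)I\le2g(N)I$. Since $f\ge0$,
\[
f(\pm\xi+\zeta)\le f(\pm\xi+\zeta)+f(\pm\xi-\zeta)\le2\lambda+2g(N)|\zeta|^2
\le4\lambda .
\]
As $\zeta$ is the midpoint of $\xi+\zeta$ and $-\xi+\zeta$, we get
$f(\zeta)\le4\lambda$, and then $f(\zeta/4)\le\lambda$. Thus $a\le r$, and so
$a\le\tau\le r$. By \eqref{N}, $N^2g(N)\le\lambda^{1+2/d}$, which is the last
inequality in \eqref{g1}.

The first and third inequalities in \eqref{g2} follow from \eqref{g1} and $r\le N$.
The second follows from $a_{j+1}\ge4a_j$ and $d/n\ge\frac12$, and the fourth from
$N_{j+1}\le16N_j$.

Finally let $t=16\tau\mu^{1/d}=16(\lambda N\tau^d)^{1/n}$. By \eqref{g1} we have
$t\ge N$, and therefore
\[
t^2g(t)\ge tNg(N)=\frac{tN\lambda}{256a^2}\ge\frac t{256\tau}\cdot\frac{N\lambda}\tau
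=\frac1{16}\,\mu^{1+2/d}.
\]
By \eqref{N}, $f\ge\mu/16$ on the sphere of radius $t$. Convexity gives
$|\xi|\le t\,[1+16f(\xi)/\mu]$ for all $\xi$, which is \eqref{g3}.
\end{proof}

We denote by $\Hs$ the surface measure on spheres.

\begin{lemma}\label{sobolev}
Let $B$ be a ball and $0\le w\in W^{1,1}(B)$. Then for every $j\ge0$
\[
\|w\|_{L^{n/d}(B)}\le c\,\tau_j\lambda_j^{-d/n}\left\{\int_{\{w>0\}}
[\lambda_j+f(Dw)]\,dx+\frac{\mu_j}{\tau_j}\int_{\partial B}w\,d\Hs\right\}.
\]
\end{lemma}

\begin{proof}
We again omit $j$. The gauge $\Gamma(\xi)=\inf\{t>0:\xi\in tK\}$ satisfies
\begin{equation}\label{gauge}
\Gamma(\xi)\le1+f(\xi)/\lambda,\qquad\Gamma(\xi)\le|\xi|/r .
\end{equation}
It is the support function of the polar body $K^\circ$. The width
$\Gamma(e)+\Gamma(-e)$ of $K^\circ$ is at least $1/N$ for every unit vector $e$, and
at least $1/r$ for some $e$. By John's theorem there are a point $z$ and an
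ellipsoid $\mathcal E$ centered at $0$ with
$z+\mathcal E\subset K^\circ\subset z+n\mathcal E$. Let $b_ie_i$ be the semi-axes of
$\mathcal E$, with $\{e_i\}$ orthonormal. The two inclusions give
\[
\Gamma(\xi)\ge z\cdot\xi+b_i|\xi\cdot e_i|,\qquad
b_1\cdots b_n\ge\frac1{(2n)^nrN^d}.
\]
Let $\tilde w\in BV(\R^n)$ be the extension of $w$ by zero. The measure $D\tilde w$
has integral zero, so the linear term disappears upon integration:
\[
b_i|D_{e_i}\tilde w|(\R^n)\le\int_B\Gamma(Dw)\,dx+\frac1r\int_{\partial B}w\,d\Hs .
\]
Gagliardo's inequality
$\|\tilde w\|_{n/d}^n\le\prod_i|D_{e_i}\tilde w|(\R^n)$ now bounds $\|w\|_{n/d}$ by
$c(rN^d)^{1/n}$ times this right-hand side. We conclude by \eqref{gauge}, since
\eqref{g1} gives
\[
(rN^d)^{1/n}\le16\lambda^{1/n}\tau,\qquad
\frac{(rN^d)^{1/n}}r\le\Big(\frac N\tau\Big)^{d/n}=\mu\lambda^{-d/n}.\qedhere
\]
\end{proof}

Put $\tau_{-1}=0$, and $\Lambda(t)=\min\{\lambda_j:\ j\ge0,\ t\le\tau_j\}$ for
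$t\ge0$. By Lemma \ref{geometry},
\begin{equation}\label{Lambda}
f(\xi)\le\Lambda(|\xi|),\qquad\Lambda(\vartheta t)\le16\vartheta^4\Lambda(t)
\quad\text{for }\vartheta\ge1 .
\end{equation}
Given $u\in W^{1,1}(B_1)$, we call a radius $\rho$ \textit{regular} if the
restriction of $u$ to $\partial B_\rho$ is its trace, belongs to
$W^{1,1}(\partial B_\rho)$, and has the tangential part of $Du$ as its gradient.
Almost every radius is regular.

\begin{lemma}\label{embedding}
There is $\varepsilon_1=\varepsilon_1(n)>0$ with the following property. Let
$\rho\in(\frac12,1)$ be a regular radius, $S=\partial B_\rho$, $k\in\R$,
$v=(u-k)_+$ and
\[
E=\int_{B_\rho\cap\{v>0\}}[\lambda_0+f(Du)]\,dx
+\int_{S\cap\{v>0\}}[\lambda_0+f(Du)]\,d\Hs\le\varepsilon_1 .
\]
Then for $0<t\le\tau_0$
\[
\int_{B_\rho\cap\{v>t\}}\Lambda(v)\,dx\le c\Big(\frac{\tau_0E}t\Big)^{1+1/d}.
\]
\end{lemma}

\begin{proof}
For $j\ge0$ let $w_j=\min\{(v-\tau_{j-1})_+,\tau_j-\tau_{j-1}\}$. Then
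$w_j\le\tau_j$, and $w_j\ge\tau_j/2$ where $v>\tau_j$. Put
\[
X_j=\lambda_j|B_\rho\cap\{v>\tau_{j-1}\}|,\qquad
Y_j=\mu_j\Hs(S\cap\{v>\tau_{j-1}\}),\qquad Z_j=X_j+Y_j .
\]
Let $e_j$ be the sum of the integrals of $f(Du)$ over the parts of $B_\rho$ and of
$S$ where $\tau_{j-1}<v<\tau_j$. We have $\sum_je_j\le E$, and $Z_0\le16E$ by
\eqref{g2}. Lemma \ref{sobolev} gives
\begin{equation}\label{bulk}
\|w_j\|_{L^{n/d}(B_\rho)}\le c\,\tau_j\lambda_j^{-d/n}(Z_j+e_j),
\qquad\text{hence}\qquad X_{j+1}\le c(Z_j+e_j)^{1+1/d}.
\end{equation}
Since $\lambda_0\ge16^{-d}$, for small $\varepsilon_1$ each $w_j$ vanishes on at
least half of $S$. By the Sobolev--Poincar\'e inequality on $S$ and \eqref{g3},
\[
\|w_j\|_{L^{d/(d-1)}(S)}\le c\,\tau_j\mu_j^{1/d-1}(Y_j+e_j),
\]
with the $L^\infty$ norm if $d=1$. For $d\ge2$ this and \eqref{g2} give
$Y_{j+1}\le c(Y_j+e_j)^{d/(d-1)}$. For $d=1$ it gives $Y_{j+1}=0$ when $Y_j+e_j$ is
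small. In both cases, if $Z_j\le16E$ and $\varepsilon_1$ is small,
\[
Z_{j+1}\le c(Z_j+e_j)^{1+1/d}\le cE^{1/d}(Z_j+e_j)\le\tfrac12(Z_j+e_j)\le16E .
\]
By induction these inequalities hold for all $j$. Summing them, we find first
$\sum_{j\ge0}Z_j\le33E$ and then $\sum_{j\ge1}Z_j\le cE^{1+1/d}$. The first
inequality in \eqref{bulk}, with $j=0$, also gives
$\lambda_0|B_\rho\cap\{v>t\}|\le c(\tau_0E/t)^{1+1/d}$. This proves the lemma,
because the integral to be estimated is at most
$\lambda_0|B_\rho\cap\{v>t\}|+\sum_{j\ge1}X_j$.
\end{proof}

\begin{lemma}\label{degiorgi}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. If $u$ is
a local minimizer of \eqref{F}, $B_1\Subset\Omega$ and
\begin{equation}\label{small}
\int_{B_1\cap\{u>k\}}[\lambda_0+f(Du)]\,dx\le\varepsilon_0 ,
\end{equation}
then $u\le k+2T$ a.e.\ in $B_{1/2}$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. For $i\ge0$ let $k_i=k+(1-2^{-i})\tau_0$,
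$R_i=\frac12+2^{-i-1}$ and
\[
E_i=\int_{B_{R_i}\cap\{u>k_i\}}[\lambda_0+f(Du)]\,dx .
\]
Put $v=(u-k_i)_+$. There is a regular radius $\rho$ between
$\frac12(R_i+R_{i+1})$ and $R_i$ for which the quantity $E$ of Lemma
\ref{embedding} is at most $c2^iE_i$. If $c2^iE_i\le\varepsilon_1$, that lemma with
$t=2^{-i-1}\tau_0$ gives
\begin{equation}\label{step}
\int_U\Lambda(v)\,dx\le c\,16^iE_i^{1+1/d},\qquad U=B_\rho\cap\{u>k_{i+1}\}.
\end{equation}
Take $\eta\in\mathcal C^1_c(B_\rho)$ with $0\le\eta\le1$, $\eta=1$ on $B_{R_{i+1}}$
and $|D\eta|\le c2^i$. We compare $u$ with $w=u-\eta^4(u-k_{i+1})_+$. On
$U\cap\{\eta>0\}$,
\[
Dw=(1-\eta^4)Du+\eta^4\Big(-4(u-k_{i+1})\frac{D\eta}\eta\Big),
\]
and elsewhere $Dw=Du$ a.e. By convexity and \eqref{Lambda},
$f(Dw)\le(1-\eta^4)f(Du)+c16^i\Lambda(v)$ on $U$. Minimality then gives
$\int_U\eta^4f(Du)\le c16^i\int_U\Lambda(v)$. Since $\lambda_0\le\Lambda(v)$, we
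deduce from \eqref{step} that
\[
E_{i+1}\le c\,256^iE_i^{1+1/d}.
\]
For small $\varepsilon_0$, induction gives $E_i\le256^{-id}\varepsilon_0$, and the
requirement $c2^iE_i\le\varepsilon_1$ is met at each step. Hence
$u\le k+\tau_0\le k+2T$ in $B_{1/2}$.
\end{proof}

\section{A priori estimates}\label{apriori}

In this section $f\in\mathcal C^\infty(\R^n)$ is nonnegative and convex, and
satisfies \eqref{H}$_1$ and \eqref{H}$_2$. The function
$u\in\mathcal C^\infty(B_1)$ solves $\dive Df(Du)=0$, and $|u|\le m$ with $m\ge1$.
We write
\[
s=|Du|,\qquad z=\max\{s,t_0\},\qquad\sigma=Df(Du),\qquad
Q=\sum_{k=1}^nD^2f(Du)Du_{x_k}\cdot Du_{x_k}.
\]
Where $s>t_0$, condition \eqref{H}$_1$ implies
\begin{equation}\label{Q}
g_1(s)|D^2u|^2\le Q,\qquad|D\sigma|^2\le g_2(s)\,Q .
\end{equation}
By $\eta$ we denote Lipschitz functions with compact support in $B_1$ and values
in $[0,1]$. The first two lemmas are standard.

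\begin{lemma}\label{caccioppoli}
Let $M\ge t_0$, $b>0$ and $0\le\kappa<1$. Assume that $t^{b-2+\kappa}/g_2(t)$ is
increasing, as is the case for $b\ge2$ and $\kappa=0$. Then
\[
\int_{\{s>M\}}\eta^2\frac{s^{b-2}}{g_2(s)}\,Q\,dx
\le\frac4{(1-\kappa)^2}\int_{\{s>M\}}s^b|D\eta|^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $\Phi(t)=\min\{1,i(t-M)_+\}\,t^{b-2}/g_2(t)$, so that
$t\Phi'\ge-\kappa\Phi$. We test the equation $\dive(D^2f(Du)Du_{x_k})=0$ with
$\eta^2\Phi(s)u_{x_k}$ and sum over $k$. Since $\sum_ku_{x_k}Du_{x_k}=sDs$ and
$0\le D^2f(Du)Ds\cdot Ds\le Q$, we obtain
\[
(1-\kappa)\int\eta^2\Phi(s)Q\,dx\le2\int\eta\,\Phi(s)\,s\sqrt{g_2(s)Q}\,|D\eta|\,dx .
\]
It remains to apply the Cauchy--Schwarz inequality and to let $i\to\infty$.
\end{proof}

\begin{lemma}\label{moser}
If $g_2(t)\le C_3t^\gamma g_1(t)$ with $\gamma\ge0$, then
$\sup_{B_{1/4}}z^4\le C\int_{B_{1/2}}z^{n\gamma+4}\,dx$, where
$C=C(n,\gamma,C_3)$.
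\end{lemma}

\begin{proof}
For $b\ge n\gamma+4$, Lemma \ref{caccioppoli}, \eqref{Q} and $z\ge1$ give
\[
\int|D(\eta z^{(b-\gamma)/2})|^2dx\le Cb^2\int z^b|D\eta|^2dx .
\]
With $\chi=\frac n{n-1}$, the Sobolev inequality yields
\[
\Big(\int_{B_\rho}z^{\chi(b-\gamma)}dx\Big)^{1/\chi}
\le\frac{Cb^2}{(R-\rho)^2}\int_{B_R}z^b\,dx .
\]
We iterate with the exponents $b_i=n\gamma+4\chi^i$, for which
$b_{i+1}=\chi(b_i-\gamma)$, and with the radii $\frac14+2^{-i-2}$. The claim
follows because $b_i\chi^{-i}\to4$.
\end{proof}

\begin{lemma}\label{dini}
Assume \eqref{H}$_3$ and let $b\ge4$. There is $C=C(n,b)$ such that
\[
\int_{B_{1/2}}z^b\,dx\le CM_0^b\qquad\text{whenever}\qquad M_0\ge2t_0,\quad
Cm\int_{M_0/2}^\infty\frac{\omega(t)}t\,dt\le1 .
\]
\end{lemma}

\begin{proof}
Let $M\ge t_0$. An integration by parts gives
\begin{align*}
\int\eta^2(s-M)_+^{b-2}s^2\,dx&=-\int u\dive\big(\eta^2(s-M)_+^{b-2}Du\big)\,dx\\
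&\le Cm\int_{\{s>M\}}\big(\eta^2s^{b-2}|D^2u|+\eta|D\eta|s^{b-1}\big)\,dx .
\end{align*}
By Lemma \ref{caccioppoli}, \eqref{Q} and \eqref{H}$_3$,
\[
\int_{\{s>M\}}\eta^2s^{b-4}|D^2u|^2\,dx\le4\omega(M)^2\int s^b|D\eta|^2\,dx .
\]
Also $1/M\le\omega(M)$, because $g_1\le g_2$. Put $J(\rho)=\int_{B_\rho}s^b\,dx$. By
the Cauchy--Schwarz inequality there is $C_0=C_0(n,b)$ such that
\[
J(\rho)\le C_0M^b+\frac{C_0\,m\,\omega(M)}{R-\rho}\,J(R),\qquad0<\rho<R<1 .
\]
Choose $M_j=2^jM_0$, $\rho_0=\frac12$ and
$\rho_{j+1}=\rho_j+2^{b+1}C_0m\,\omega(M_j)$. Since $\omega$ is decreasing, the
assumption on $M_0$ ensures that $\rho_j\le\frac34$ for all $j$. Now
$J(\rho_j)\le C_02^{jb}M_0^b+2^{-b-1}J(\rho_{j+1})$ and $J(\frac34)<\infty$.
Iterating, we find $J(\frac12)\le2C_0M_0^b$.
\end{proof}

For Theorem \ref{degenerate} we use the second inequality in \eqref{Q} instead of
the first. The resulting estimate does not depend on $g_1$.

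\begin{lemma}\label{stress}
Let $1<p\le q\le2$ satisfy \eqref{range} and let $L\ge1$. Assume that
$g_2(t)=Lt^{q-2}$, that $|\xi|^p\le L[1+f(\xi)]$, and that $f(\xi)\le L$ for
$|\xi|\le2t_0$. Then, for every $b<\infty$, $\int_{B_{1/2}}z^b\,dx$ is bounded in
terms of $n,p,q,b,L,t_0,m$ and an upper bound for $\int_{B_1}f(Du)\,dx$.
\end{lemma}

\begin{proof}
Below, ``bounded'' means bounded on each ball $B_R$, $R<1$, in terms of $R$ and
these quantities. By convexity $|Df(\xi)|\le L$ for $|\xi|\le t_0$. Hence
$|\sigma|\le Cz^{q-1}$ and $f(\xi)\le C(1+|\xi|^2)$. We apply
$\sigma\cdot Du\ge f(Du)+\sigma\cdot\zeta-f(\zeta)$ with $\zeta$ a small multiple
of $\sigma$, and get
\begin{equation}\label{coercive}
z^p+|\sigma|^2\le C(\sigma\cdot Du+C).
\end{equation}
Thus $V=\max\{|\sigma|,L\}$ satisfies $z^{p-1}/C\le V\le Cz^{q-1}$, and $DV=0$
a.e.\ where $s\le t_0$. For $b\ge p$ define $a=a(b)$ by
\[
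2a=\frac b{q-1}\quad\text{if }b\ge2(q-1),\qquad
2a=\frac{b-2(q-p)}{p-1}\quad\text{if }b<2(q-1).
\]
We have $a>0$ because $2q<3p$. In both cases $V^{2a-2}\le Cz^{b-2(q-1)}$.
Therefore $V^{2a}\le Cz^b$ and, by \eqref{Q}, $|DV^a|^2\le Cs^{b-q}Q$ where
$s>t_0$. Lemma \ref{caccioppoli} with $\kappa=q-p$ and the Poincar\'e inequality
give
\begin{equation}\label{V}
\|\eta V^{a}\|_{W^{1,2}(B_1)}^2\le C\int z^b|D\eta|^2\,dx .
\end{equation}

\textit{Step 1.} We test $\dive\sigma=0$ with $u\,\eta^2V^{2a}$. By
\eqref{coercive},
\[
\int\eta^2V^{2a}(z^p+|\sigma|^2)\,dx\le C\int\eta^2V^{2a}\,dx
+Cm\int|\sigma|\,\eta V^a|D(\eta V^a)|\,dx .
\]
Young's inequality and \eqref{V} yield $\int\eta^2V^{2a}z^p\le C\int z^b|D\eta|^2$.
If $b<2(q-1)$, then $z^{b+3p-2q}\le CV^{2a}z^p$. Starting from $b=p$, after
finitely many steps $z$ is bounded in $L^b$ for some $b\ge\max\{p,2(q-1)\}$. For
this $b$, the function $V^{a(b)}$ is bounded in $W^{1,2}$ by \eqref{V}.

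\textit{Step 2.} The first condition in \eqref{range} reads
$(n-3)(q-1)<(n-1)(p-1)$. So we can fix $\chi>\frac{q-1}{p-1}$ such that $W^{1,2}$
embeds in $L^{2\chi}$ on spheres of dimension $n-1$. Suppose that $V^{a}$,
$a=a(b)$, is bounded in $W^{1,2}$ for some $b\ge\max\{p,2(q-1)\}$. Put
\[
b'=2a\chi(p-1)=\chi\,\frac{p-1}{q-1}\,b ,
\]
so that $z^{b'}\le CV^{2a\chi}$. For $\frac12\le\rho<R<1$ there is a set
$\Sigma\subset(\rho,R)$ with $|\Sigma|\ge\frac12(R-\rho)$ such that
$\|V^a\|_{W^{1,2}(\partial B_r)}\le C$ for $r\in\Sigma$. For these radii
$\int_{\partial B_r}z^{b'}d\Hs\le C$. In the manner of \cite{BS20} we adapt the
cut-off function to them, taking $\eta(x)=|\Sigma\cap(|x|,1)|/|\Sigma|$. Then
$\int z^{b'}|D\eta|^2\le C$, and by \eqref{V} the function $V^{a(b')}$ is bounded
in $W^{1,2}$. Each repetition multiplies $b$ by the same factor, which is greater
than $1$. Since $z^{p-1}\le CV$, the lemma follows.
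\end{proof}

\section{Proofs of the results of Section \ref{intro}}\label{proofs}

If $u$ is a local minimizer, so is $u(x_0+Rx)/R$, for the same integrand. We may
therefore work on balls of a fixed radius.

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $B_1\Subset\Omega$, and let $\xi_0$ be a minimum point of $f$. We replace $f$ by
$f(\xi_0+\cdot)-f(\xi_0)$, $u$ by $u-\xi_0\cdot x$ and $g_2$ by $2g_2$, and we
enlarge $t_0$. By \eqref{H}$_2$ we may thus assume that $f\ge f(0)=0$ and that, for
$|\xi|\ge t_0$,
\[
D^2f(\xi)\le g_2(|\xi|)I,\qquad|\xi|^2g_2(|\xi|)\le Cf(\xi)^\alpha,\qquad
f(\xi)\ge\max\{1,|\xi|/C\}.
\]
For $H>0$, the integrand $f/H$ has the same minimizers as $f$. It satisfies
\eqref{N} with $g=g_2/H$, provided that $T\ge t_0$ and
\begin{equation}\label{scale}
CH^{2/d}\le f(\xi)^{\alpha_n-\alpha}\qquad\text{for }|\xi|\ge T .
\end{equation}
Since $\alpha\le\alpha_n$, this is true for $T=t_0$ and $H$ small. Condition
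\eqref{small} for $f/H$ holds for large $k$, by dominated convergence. By Lemma
\ref{degiorgi}, $u$ is bounded from above in $B_{1/2}$. The same argument applies
to $-u$ and $f(-\xi)$.

Now let $\alpha<\alpha_n$. Put $W=\int_{B_1}\{1+f(Du)\}\,dx\ge|B_1|$ and
$H=2W/\varepsilon_0$. Then \eqref{scale} holds with $T=CW^{\theta_0/2}$. Since
$g_2$ is bounded, the number $\lambda_0$ associated with $f/H$ is at most $CT^2/H$.
Let $\bar u$ be the mean of $u$ on $B_1$. For $k>\bar u$, the Poincar\'e inequality
gives
\[
\int_{B_1\cap\{u>k\}}\Big[\lambda_0+\frac{f(Du)}H\Big]dx
\le\frac{CT^2W}{H(k-\bar u)}+\frac{\varepsilon_0}2 .
\]
So \eqref{small} holds for $k=\bar u+CT^2$, and $u-\bar u\le CT^2$ in $B_{1/2}$.
The same is true of $\bar u-u$, which proves \eqref{osc}.
\end{proof}

The next lemma lets us pass to the limit without weak compactness in $W^{1,1}$.
This is why superlinearity is not needed.

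\begin{lemma}\label{approx}
Assume that $D^2f$ is bounded for $|\xi|\ge t_0$. Let $u$ be a local minimizer
which is bounded in $B_2\Subset\Omega$, and let $u_k$ be its mollifications, with
radii tending to $0$. Then for every sequence $w_k\in u_k+W^{1,1}_0(B_1)$
\[
\lim_{k\to\infty}\int_{B_1}f(Du_k)\,dx=\int_{B_1}f(Du)\,dx
\le\liminf_{k\to\infty}\int_{B_1}f(Dw_k)\,dx .
\]
\end{lemma}

\begin{proof}
In $B_{3/2}$ the $u_k$ are uniformly bounded, and $u_k\to u$, $Du_k\to Du$ a.e. By
Jensen's inequality the functions $f(Du_k)$ are equi-integrable there. This gives
the equality.

Fix $\eta\in\mathcal C^1_c(B_{3/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.
Extend $w_k$ outside $B_1$ by $\eta u_k+(1-\eta)u$. For $\zeta$ in a bounded set,
the bound on $D^2f$ gives
\[
f(\xi+\zeta)\le f(\xi+\zeta)+f(\xi-\zeta)\le2f(\xi)+C\qquad\text{for all }\xi .
\]
Taking $\zeta=(u_k-u)D\eta$, we get $f(Dw_k)\le2f(Du_k)+2f(Du)+C$ in
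$B_{3/2}\setminus B_1$. By Vitali's theorem, the energy of $w_k$ on this annulus
tends to that of $u$. The inequality now follows from the minimality of $u$ in
$B_{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{degenerate}]
Under the assumptions of Theorem \ref{degenerate}, \eqref{H}$_4$ holds with
$\alpha=q/p$, and $q/p<\alpha_n$ by \eqref{range}. So in both theorems $u$ is
locally bounded, by Theorem \ref{bounded}. Let $B_4\Subset\Omega$. After
subtracting a constant, $|u|\le m:=1+\osc_{B_2}u$ in $B_2$.

Let $u_k$ be as in Lemma \ref{approx}. With radial mollifiers $\phi_\varepsilon$,
put
\[
f_k(\xi)=(f*\phi_{\varepsilon_k})(\xi)+\varepsilon_k\sqrt{1+|\xi|^2}\ \ge f(\xi).
\]
Here $0<\varepsilon_k\le\min\{1,t_0g_2(t_0)\}$ is so small that
$\int_{B_1}f_k(Du_k)\le\int_{B_1}f(Du_k)+\frac1k$. For $t=|\xi|\ge2t_0$,
\eqref{H}$_2$ gives
\[
\Big(\inf_{[t/2,2t]}g_1\Big)I\le D^2f_k(\xi)\le3g_2(t)\,I .
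\]
In the case of Theorem \ref{main}, $f_k$ therefore satisfies \eqref{H}$_{1,2,3}$
with $2t_0$, $3g_2$ and $5\omega(t/2)$ in place of $t_0$, $g_2$ and $\omega(t)$. In
the case of Theorem \ref{degenerate}, it satisfies the assumptions of Lemmas
\ref{moser} and \ref{stress} with constants independent of $k$.

As in \cite{EMMP}, we use that smooth data on a ball satisfy the bounded slope
condition. Hence $\int_{B_1}f_k(Dv)\,dx$ has a minimizer $v_k$ among the Lipschitz
functions equal to $u_k$ on $\partial B_1$ \cite[Theorems 1.1 and 1.2]{Giu}. Since
$f_k$ is smooth and $D^2f_k>0$, the De Giorgi--Nash and Schauder theorems show that
$v_k$ is a smooth solution of the Euler equation in $B_1$. By the maximum
principle $|v_k|\le m$. Moreover
\begin{equation}\label{energy}
\int_{B_1}f(Dv_k)\,dx\le\int_{B_1}f_k(Dv_k)\,dx\le\int_{B_1}f(Du_k)\,dx+\frac1k .
\end{equation}
We apply Lemma \ref{moser}, together with Lemma \ref{dini} in the first case (where
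$\gamma=2$) and Lemma \ref{stress} in the second. We obtain $|Dv_k|\le K$ in
$B_{1/4}$, with $K\ge t_0$ independent of $k$.

Let $\Delta(\xi,\zeta)=f(\xi)+f(\zeta)-2f\big(\frac{\xi+\zeta}2\big)\ge0$. By
\eqref{energy} and Lemma \ref{approx} with $w_k=\frac12(u_k+v_k)$,
\[
\int_{B_1}\Delta(Du_k,Dv_k)\,dx\to0 .
\]
The function $\psi(\xi)=\min_{|\zeta|\le K}\Delta(\xi,\zeta)$ is continuous and
nonnegative. It is positive for $|\xi|>K$, because $D^2f>0$ there. By Fatou's
lemma $\psi(Du)=0$ a.e.\ in $B_{1/4}$, and so $|Du|\le K$ in $B_{1/4}$. This
proves the local Lipschitz continuity in both theorems.

If $\omega(t)=C_1t^{-\delta}$, we can take $M_0=Cm^{1/\delta}$ in Lemma \ref{dini},
and then $K\le Cm^{(n+2)/(2\delta)}$. If also $\alpha<\alpha_n$, \eqref{osc} gives
\[
\|Du\|_{L^\infty(B_{1/4})}\le C\Big\{\int_{B_4}\{1+f(Du)\}\,dx\Big\}^\theta,
\qquad\theta=\frac{(n+2)\,\theta_0}{2\delta}.
\]
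Rescaling this estimate to the balls of radius $R-\rho$ with center in $B_\rho$, we
obtain \eqref{estimate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pq}]
Integrating \eqref{pqell} twice along rays gives $|\xi|^p\le C[1+f(\xi)]$. Since
$q-p\le1$, \eqref{H} holds with $\omega(t)=Lt^{-1/2}$ and $\alpha=q/p$. If
$q/p\le\alpha_n$, Theorem \ref{main} applies.

If $q/p>\alpha_n$, we use Theorem \ref{optimal} with $g_2(t)=t^{q-2}$ and
\[
A(t)=(1+t^2)^{p/2}-1\quad\text{if }p>1,\qquad
A(t)=\sqrt{1+t^2}\,\log\sqrt{1+t^2}\quad\text{if }p=1 .
\]
In both cases \eqref{limsup} holds. The function $A(|\xi|)$ is smooth, has positive
definite Hessian and satisfies \eqref{pqell}. Hence the same is true of
$A(|\xi|)+h(\xi)$.
\end{proof}

\end{document}
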